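# Which SPT Phases of the Doubled Space Contain a Density Matrix?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Turzillo proposed to classify mixed-state symmetry protected topological (MSPT) phases by the SPT class of the Choi state. They argued that the result is the known group of average SPT phases, for any extension of the average symmetry by the exact symmetry. We show that this identification fails in every dimension $d\ge2$, and we replace that group by its image under a doubling map. Every class in the image is realized by a density matrix, in any dimension. In $d=1,2$ we prove the converse for finite groups and periodic finite-depth circuit states, using only non-negativity. The converse is complete for the unitary symmetries. It also includes the modular conjugation, except in $d=2$ for extensions that do not split at the prime 2. For example, an exact $\mathbb Z_3$ inside $\mathbb Z_9$ gives exactly three phases in two dimensions, where nine were predicted. We also prove Ma and Turzillo's conjecture that the traced transfer matrix of a normal matrix product density operator has a unique leading eigenvalue.

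## I. Introduction

A density matrix can be read as a pure state of a doubled system, its Choi state. This makes the theory of pure SPT phases available for mixed states [1,4,5]. However, only some vectors of the doubled space are non-negative operators, so one has to determine which SPT phases contain such a vector.

Ma and Turzillo [1] proposed an answer. For an exact symmetry $K$ and an average symmetry $G$ forming a direct product, it is
$$\bigoplus_{p=0}^{d}H^p[G,H^{d+1-p}(K,U(1))].\tag{1}$$
For a general extension (their Theorem 3), it is the group of decohered average SPT phases of Ref. [3]. We address three questions about this proposal.

***First**, does the doubled space reproduce the average SPT classification?* In general it does not. We define a doubling map from average SPT phases to SPT classes of the doubled space, and show that it can have a kernel in every $d\geq2$ (Theorem 2). In our examples the proposed group is not isomorphic to any group of doubled-space classes.

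***Second**, what is the correct answer, and can it be proved?* The arguments of Ref. [1] rely on representative decorated domain wall wave functions. Those of Xue, Lee and Bao [5] treat direct products under a "strong injectivity" hypothesis. We show in $d=1,2$ that non-negativity alone forces the class into the image of the doubling map, up to an explicit group of signs that vanishes for a large family of extensions (Theorem 1).

***Third**, is the extra hypothesis needed for tensor networks?* In one dimension it asks that the traced transfer matrix have a unique leading eigenvalue. Conjecture 1 of Ref. [1] says that this is automatic, and we prove it for normal tensors (Theorem 3).

Section II fixes notation and defines the doubling map. Section III states and proves the results, and Sec. IV lists what remains open. Two lemmas are proved in the appendices.

## II. Choi states, symmetries and the doubling map

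*a. Symmetries.* Each site of the torus $\mathbb Z_L^d$ carries a finite-dimensional unitary representation of a finite group $\tilde G$. The exact symmetry is a normal subgroup $K$, and the average symmetry is $G=\tilde G/K$. We write $\bar a$ for the image of $a\in\tilde G$ in $G$.

The Choi state $|\rho\rangle\!\rangle$ is the operator $\rho$, regarded as a vector with the Hilbert–Schmidt inner product. Each site then has a ket factor and a bra factor. The symmetry group is
$$G_d=\mathcal G\rtimes J,\qquad \mathcal G=\{(a,b)\in\tilde G^2:\bar a=\bar b\}.$$
Here $(a,b)$ acts by $X\mapsto U_aXU_b^\dagger$, and the modular conjugation $J$ acts by $X\mapsto X^\dagger$. We also write $J$ for the group of order two that it generates.

We denote $x=(a,b)J^\epsilon$ by $(a,b,\epsilon)$, so that $Jx=(b,a,\epsilon+1)$. The elements with $a=b$ form a subgroup $\tilde G\times J$. There is a projection $\pi:G_d\to G\times J$.

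*b. Cochains.* A function of several group elements is *equivariant* if left multiplication of all its arguments by $y$ leaves it unchanged for unitary $y$ and conjugates it for antiunitary $y$. The cochain group $C^q(H)$ consists of the equivariant functions $H^{q+1}\to U(1)$, and $H^q(H)$ is its cohomology. We use two standard facts [11].

- A class that vanishes on a subgroup of index $n$ is killed by $n$.
- A central element acts trivially on cohomology. Since $J$ inverts $U(1)$, every group $H^q(H\times J)$ is killed by 2.

*c. The doubling map.* Inflation makes $C^\bullet(G)$ a subcomplex of $C^\bullet(\tilde G)$. Define
$$\mathcal A_d=H^{d+1}\big(C^\bullet(\tilde G)/C^\bullet(G)\big).$$
Its elements are represented by cochains $\nu\in C^{d+1}(\tilde G)$ whose coboundary depends only on $G$.

This is the relative cohomology of $B\tilde G\to BG$. Its Serre spectral sequence has $E_2^{p,q}=H^p[G,H^q(K,U(1))]$ with the row $q=0$ removed. Thus $\mathcal A_d$ is the group proposed in Theorem 3 of Ref. [1], and it reduces to Eq. (1) for a direct product. It fits into the exact sequence
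$$H^{d+1}(G)\to H^{d+1}(\tilde G)\to\mathcal A_d\to H^{d+2}(G).\tag{2}$$

For tuples $a,b,\epsilon$, put
$$(\mathcal D\nu)(a,b,\epsilon)=\nu(a)/\nu(b).$$
This is a cochain map that kills $C^\bullet(G)$. It therefore induces the *doubling map* $\mathcal D:\mathcal A_d\to H^{d+1}(G_d)$.

## III. Phases that contain a density matrix

### A. MSPT states

Give the lattice its standard branched triangulation. For a cocycle $\omega\in C^{d+1}(G_d)$ and a field $h$ from sites to $G_d$, let
$$\Theta(h)=\prod_\Delta\omega(y,h_\Delta)^{\pm1}.$$
The product runs over the $d$-simplices, with signs given by their orientations. By the cocycle condition it does not depend on $y$. The fixed-point state of Ref. [6] is $|\omega\rangle\propto\sum_h\Theta(h)|h\rangle$.

**Definition 1.** Let $\rho$ be a family of density matrices, one for each sufficiently large multiple $L$ of some period. It is an *MSPT state of class* $[\omega]$ if, up to normalization,
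$$|\Psi\rangle:=|\rho\rangle\!\rangle\otimes|\mathrm{anc}\rangle=R\,|\omega\rangle.$$
Here $|\mathrm{anc}\rangle$ is a product of identical $G_d$-invariant ancilla vectors. The space $\mathbb C[G_d]$ is embedded equivariantly in each site. The circuit $R$ is periodic, has finite depth, and consists of $G_d$-symmetric local unitary gates that do not depend on $L$.

This is the circuit definition of Ref. [1], within group cohomology as there, for periodic systems. Let $\mathcal P_d\subseteq H^{d+1}(G_d)$ be the set of classes of MSPT states.

Choose a $J$-invariant orthonormal basis of each ancilla that contains its reference vector, and regard the ancilla as an algebra of diagonal matrices. The Hilbert space of any region is then a $C^*$-algebra, $J$ is its adjoint, and $\Psi$ is a positive element.

We call a completely positive map on this algebra a *positive gate*. Positive gates commute with $J$. They form a closed convex cone with nonempty interior among the gates that commute with $J$, so their complex span contains every linear gate. Two consequences will be used repeatedly.

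- A nonzero polynomial in the entries of some gates is nonzero for some choice of invertible positive gates.
- If $\Phi$ is positive and $\mathcal X$ is a circuit of positive gates, then $\langle\Psi|\mathcal X|\Phi\rangle\ge0$.

### B. Classification

Define the group of signs
$$\mathcal N=\pi^*\ker\big[H^3(G\times J)\to H^3(\tilde G\times J)\big].$$

**Theorem 1.** *Let $\tilde G$ be any finite group and $K$ a normal subgroup.*

1. *In every dimension, $\operatorname{im}\mathcal D\subseteq\mathcal P_d$.*
2. *In one dimension, $\mathcal P_1=\operatorname{im}\mathcal D$.*
3. *In two dimensions, $\mathcal P_2\subseteq\operatorname{im}\mathcal D+\mathcal N$. The sets $\mathcal P_2$ and $\operatorname{im}\mathcal D$ always have the same restriction to the unitary symmetry $\mathcal G$. If the extension splits over a Sylow 2-subgroup of $G$, then $\mathcal P_2=\operatorname{im}\mathcal D$.*

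**Theorem 2.**

1. *$\mathcal D$ is injective if the extension splits, or if $d=1$.*
2. *$\operatorname{im}\mathcal D$ is killed by $|K|$, and all of $H^{d+1}(G_d)$ is killed by $2|K|$.*
3. *For every $d\ge2$ and every odd prime $p$, there is an abelian $\tilde G$ with $K=\mathbb Z_p$ for which $\mathcal A_d$ is not isomorphic to any subgroup of $H^{d+1}(G_d)$.*
4. *For $d=2$, $\tilde G=\mathbb Z_{mn}$ and $K=\mathbb Z_m$,*
$$\mathcal A_2=\mathbb Z_{m\gcd(m,n)},\qquad \operatorname{im}\mathcal D=\mathbb Z_m.$$

We comment on these statements before turning to the proofs.

1. The Sylow condition holds for all direct and semidirect products, and whenever $|K|$ or $|G|$ is odd. In particular, Eq. (1) is correct in $d=1,2$ for the states of Definition 1.
2. For $\mathbb Z_3\subset\mathbb Z_9$ in $d=2$ there are exactly three classes, while the spectral sequence gives nine.
3. The smallest example of a kernel is $\mathbb Z_2\subset\mathbb Z_4$. The level-2 $\mathbb Z_4$ SPT phase is nontrivial in $\mathcal A_2$, but its Choi state is trivial, even with $J$ imposed.

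The proof of Theorem 1 has three parts. We first express $\omega$ as the phase of a domain wall configuration (Sec. III C). We then separate its ket and bra dependence (Sec. III D). Finally we show that it is trivial when ket and bra are transformed together (Secs. III E and III F).

### C. Domain walls

Throughout the proof we take $\omega\equiv1$ when all its arguments lie in $J$. This can be arranged whenever $[\omega]$ restricts trivially to $J$, since a coboundary changes $|\omega\rangle$ by symmetric gates. For $d=2$ it is automatic because $H^3(J)=0$. For $d=1$ it is proved independently in Sec. III E.

Let $x=uJ^\epsilon$ be a $G_d$-valued field, with $u=(a,b)$. Write $\Psi_x=U_u^\dagger\Psi$, which corresponds to the operator $U_a^\dagger\rho\,U_b$.

**Lemma 1.**

*(i) $\Psi=C|0\rangle$, where $|0\rangle$ is a $J$-invariant product state and $C$ is a periodic finite-depth unitary circuit whose gates commute with $J$.*

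*(ii) There is a finite-depth unitary circuit $W(x)$, supported within a fixed distance of the walls of $u$, such that*
$$\Psi_x=\Theta(x)\,W(x)\,\Psi.\tag{3}$$
*Each gate is determined by the values of $x$ on its support, through a periodic rule. It is unchanged under $x\to yx$ for $y\in\mathcal G$, and is conjugated by $J$ under $x\to Jx$.*

*Proof.* For two fields $f,f'$, let $P_\Delta(f,f')$ be $\omega$ evaluated on the standard triangulation of the prism $\Delta\times[0,1]$, with $f$ and $f'$ on its two ends. It is equivariant, and the cocycle condition gives
$$\Theta(f')/\Theta(f)=\prod_\Delta P_\Delta(f,f').\tag{4}$$

Let $j(h)$ be the projection of $h$ to $J$. Then $\Theta(j(h))=1$, so $\Theta(h)=\prod_\Delta P_\Delta(j(h),h)$. These diagonal gates commute with $J$ and prepare $|\omega\rangle$ from the uniform superposition. Following them by $R$ proves (i).

The state $U_u^\dagger|\omega\rangle$ has amplitudes $\Theta(uh)$. By Eq. (4),
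$$\Theta(uh)=\Theta(x)\,\Theta(h)\prod_\Delta w_\Delta,\qquad w_\Delta=\frac{P_\Delta(x,uh)}{P_\Delta(J^\epsilon,h)}.$$
Hence Eq. (3) holds with
$$W=(U_u^\dagger RU_u)\Big(\prod_\Delta w_\Delta\Big)R^\dagger.$$
The transformation rules hold gate by gate. Where $u$ is constant, $w_\Delta=1$ and the gates of $R$ commute with $U_u$. All gates outside the light cone of the walls therefore cancel, and we delete them. ∎

For $d=2$, draw a tetrahedral graph with straight edges and vertices $n(0,0)$, $n(1,0)$, $n(0,1)$, $n(-1,-1)$. Here $L\gg n$, and $n$ is much larger than the range of any circuit. The graph divides the torus into regions $A_0,\dots,A_3$. For $d=1$, use three long arcs $A_0,A_1,A_2$.

*Junction* $v$ is the point where all regions other than $A_v$ meet. Given labels $x=(x_0,\dots,x_{d+1})$, we take the field equal to $x_i$ on $A_i$. In $W(x)$ we keep the light cone of the whole graph, whatever the labels are.

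A *junction factor* is a product $\prod_vf_v$, where $f_v$ is an equivariant $U(1)$-valued function of the labels other than $x_v$. Junction factors form a compact group.

The partition defines a simplicial map from the torus to the boundary of a $(d+1)$-simplex. It has degree one if the regions are suitably numbered. The image of the fundamental cycle is therefore $\partial(0,\dots,d+1)$ plus the boundary of a chain of simplices, each of which omits an index. It follows that
$$\Theta(x)=\omega(x_0,\dots,x_{d+1})\times(\text{junction factor}).\tag{5}$$

Junction factors do not affect the cohomology class. Appendix A proves this in the following form, which holds for any group.

**Lemma 2.** *There are integers $n_t$, indexed by the maps $t$ from $\{0,\dots,d+1\}$ to itself, with the following property. If $\Theta'$ is a cocycle $\omega$ times a junction factor, then*
$$\prod_t\Theta'(x_{t(0)},\dots,x_{t(d+1)})^{n_t}$$
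*is a cocycle cohomologous to $\omega$. In particular, a cocycle that is a junction factor is trivial.*

### D. Constraints from the exact symmetry

The circuit $W$ acts on both kets and bras. Non-negativity implies that a wall of the exact symmetry can be created from the ket side alone.

**Lemma 3.** *For any $K$-valued field $k$ there is a unitary $V$, acting on the ket sites within a fixed distance of the walls of $k$, such that $U_k^\dagger\rho=V\rho$.*

*Proof.* Let $O$ act on the remaining ket sites, and put $O'=U_kOU_k^\dagger$. Consider the four numbers $\operatorname{tr}(\rho O_1\rho O_2^\dagger)$ with $O_1,O_2\in\{O,O'\}$. Up to a common normalization, they are the expectation values of $O\otimes O^*$ in $\Psi_x$ for $u=(1,1),(k,1),(1,k),(k,k)$.

These four numbers are equal by Lemma 1. Since $\rho\geq0$,
$$\|\sqrt\rho\,(O-O')\sqrt\rho\,\|_2^2=\operatorname{tr}\big[\rho(O-O')\rho(O-O')^\dagger\big]=0.$$
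Thus $|\sqrt\rho\rangle\!\rangle$ and $|U_k^\dagger\sqrt\rho\rangle\!\rangle$ have the same reduced state on the remaining ket sites together with all bra sites. Two purifications of one state differ by a unitary on the purifying factor, so $U_k^\dagger\sqrt\rho=V\sqrt\rho$. ∎

**Proposition 1.** *For $d=1,2$, every class in $\mathcal P_d$ has the form $\mathcal D[\nu]+\pi^*[\eta]$ with $[\eta]\in H^{d+1}(G\times J)$.*

*Proof.* Steps 1–4 construct $\Theta'=\omega\times(\text{junction factor})$ satisfying
$$\Theta'(a,b,\epsilon)\,\Theta'(a',b',\epsilon)=\Theta'(a,b',\epsilon)\,\Theta'(a',b,\epsilon)\tag{6}$$
whenever $a,a',b,b'$ lift the same tuple in $G$. Step 5 deduces the proposition. We describe $d=2$. For $d=1$, omit the rectangles and crossings below and put $S=1$.

*Step 1: separate the ket walls from the bra walls.* Fix a set-theoretic section $s:G\to\tilde G$. For $i<j$, put $s_{ij}=s(\bar a_i^{-1}\bar a_j)$.

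Inside $A_i$, draw two nested rectangles standing on the middle of the edge between $A_i$ and $A_j$. Their sizes and separations are proportional to $n$. If $\epsilon_i=0$, call the outer one the ket rectangle and the inner one the bra rectangle. If $\epsilon_i=1$, exchange these names.

Replace $a_i$ by $a_js_{ij}^{-1}$ on the ket rectangle, and $b_i$ by $b_js_{ij}^{-1}$ on the bra rectangle. The new field is $G_d$-valued, and its construction commutes with left multiplication by $G_d$. By Eq. (4), it still satisfies Eq. (5).

*Step 2: cut the walls.* Divide the torus into cells, one around each junction. The cell boundaries meet the walls only where they pass through the middle of each edge and its rectangles. This gives three well separated crossings per edge: a *ket crossing* at the top of the ket rectangle, a *bra crossing* at the top of the bra rectangle, and an *edge crossing*.

Let $C'$ be $C$ with the gates that straddle cell boundaries deleted, and put $Q=C'C^\dagger$. This finite-depth circuit is supported near the cell boundaries and commutes with $J$. It satisfies $Q\Psi=\bigotimes_v\psi_v$, with one $J$-invariant vector for each cell.

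Similarly, delete from $W$ all gates near the cell boundaries, so that the remainder $\prod_vW_v$ does not overlap $Q$. Then
$$S:=\Big(\prod_vW_v\Big)W^\dagger=S^+S^-S^0,$$
where the three factors act in discs around the ket, bra and edge crossings.

Fix $(\bar a,\epsilon)$ and let the lifts $a,b$ vary. Near a ket crossing the bra field is constant, and left multiplication by $\mathcal G$ removes it. By Lemma 1, $S^+$ is therefore independent of $b$. In the same way, $S^-$ is independent of $a$, and $S^0$ is independent of both. Define
$$\Phi(a,b):=QS\,\Psi_x=\Theta(x)\bigotimes_v\phi_v(a,b),\qquad\phi_v=W_v\psi_v.\tag{7}$$
The unit vector $\phi_v$ depends only on the labels at junction $v$. It is unchanged when these are multiplied by an element of $\mathcal G$, and $\phi_v(Jx)=J\phi_v(x)$.

*Step 3: change the lifts.* Let $a,a'$ be two lifts. The corresponding ket fields differ by the $K$-valued field $k=a'a^{-1}$. On a ket rectangle $k=a'_ja_j^{-1}$, which is also its value in $A_j$ next to the edge. The walls of $k$ therefore lie on the graph $N_+$ obtained by diverting each edge around its ket rectangle. This graph avoids the bra crossings and the edge crossings.

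By Lemma 3, there is a ket unitary $V$ near $N_+$ with $U_{a'}^\dagger\rho=VU_a^\dagger\rho$. Put $Z^+=QS^+(a')\,V\,S^+(a)^\dagger Q^\dagger$. Then
$$Z^+\Phi(a,b)=\Phi(a',b)\quad\text{for all }b.$$

The unitary $Z^+$ acts on a tensor factor $\mathcal H^+$. This factor consists of the ket sites near $N_+$, together with all degrees of freedom in discs around the ket crossings. Likewise, there is a unitary $Z^-$ on a factor $\mathcal H^-$ that changes $b$ to $b'$ for all $a$. The factors $\mathcal H^+$ and $\mathcal H^-$ are disjoint, which is the purpose of Step 1. Write $\mathcal H_v^\pm$ for their parts in cell $v$.

*Step 4: change the lifts cell by cell.* The vectors $\Phi(a,b)$ and $\Phi(a',b)$ have the same reduced state outside $\mathcal H^+$. By Eq. (7), $\phi_v(a,b)$ and $\phi_v(a',b)$ have the same reduced state outside $\mathcal H_v^+$. They therefore differ by a unitary on $\mathcal H_v^+$.

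Fix a reference lift $c$ of the labels at $v$, and put $\phi_v^0=\phi_v(c,c)$. Choose unitaries $F_v(a)$ on $\mathcal H_v^+$ and $F_v'(b)$ on $\mathcal H_v^-$ with
$$F_v(a)\phi_v^0\propto\phi_v(a,c),\qquad F_v'(b)\phi_v^0\propto\phi_v(c,b).$$

We claim that $F_v(a)\phi_v(c,b)\propto\phi_v(a,b)$ for every $b$. Extend $a,b,c$ to all regions. Complete $F_v(a)$ by unitaries in the other cells to a product operator on $\mathcal H^+$ that takes $\Phi(c,c)$ to a multiple of $\Phi(a,c)$. This operator commutes with $Z^-$, so it takes $\Phi(c,b)$ to a multiple of $\Phi(a,b)$. The factor in cell $v$ gives the claim. Hence
$$\phi_v(a,b)=f_v\,F_v(a)F_v'(b)\,\phi_v^0\tag{8}$$
for a phase $f_v$.

The group $G\times J$ acts freely on the values of $(\bar a,\epsilon)$ at $v$. Make the above choices once per orbit, with $F_v(ka)=F_v(a)$ and $F'_v(kb)=F'_v(b)$ for $k\in K$. Transport them along the orbit, with $J$ conjugating and exchanging $F_v$ and $F_v'$. Then $f_v$ is equivariant.

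Put $\Theta'=\Theta\prod_vf_v$ and $F=\prod_vF_v$. Equations (7) and (8) give
$$\frac{\Theta'(a,b,\epsilon)}{\Theta'(a',b,\epsilon)}=\langle\Phi(a',b)|\,F(a')F(a)^\dagger\,|\Phi(a,b)\rangle.$$
The right side is independent of $b$, because the unitary $Z^-$ commutes with $F$. This proves Eq. (6).

*Step 5: solve Eq. (6).* The operation in Lemma 2 preserves Eq. (6), so we may assume that $\omega$ itself satisfies it. Let
$$c_i=s(\bar a_0)\,s(\bar a_0^{-1}\bar a_i),\qquad\mu(a,\epsilon)=\omega(a,c,\epsilon).$$
Under $a\to\gamma a$, the tuple $c$ is multiplied by a single lift of $\bar\gamma$. So $\mu$ is $\tilde G$-invariant. Equation (6) and $J$-equivariance give
$$\omega(a,b,\epsilon)=\frac{\mu(a,\epsilon)}{\mu(b,\epsilon+1)}\;\omega(c,c,\epsilon)^{-1}.\tag{9}$$

Taking the coboundary shows that $\delta\mu$ depends only on $(\bar a,\epsilon)$. Thus $\nu(a)=\mu(a,0)$ defines a class in $\mathcal A_d$.

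Let $\mathsf h$ be the prism homotopy between the identity and the map $(a,\epsilon)\mapsto(a,0)$. With $\lambda=\mathsf h\mu$, we have $\mu=\nu\cdot\delta\lambda\cdot\mathsf h\delta\mu$, and the last factor depends only on $(\bar a,\epsilon)$. The function $\Lambda=\lambda(a,\epsilon)/\lambda(b,\epsilon+1)$ is equivariant. By Eq. (9), the cocycle $\omega/(\mathcal D\nu\cdot\delta\Lambda)$ depends only on $(\bar a,\epsilon)$, so it equals $\pi^*\eta$ for some cocycle $\eta$. ∎

### E. Transfer matrices of non-negative operators

The remaining constraints come from a Perron–Frobenius theorem that assumes positivity only of traces. We call an eigenvalue *dominant* if it is nonzero, algebraically simple, and strictly larger in modulus than all the others.

**Lemma 4.** *Let $\mathcal C$ be a closed convex cone with nonempty interior in a finite-dimensional real space $\mathcal R$. Let $T:\mathcal R\to M_\chi(\mathbb C)$ be real-linear, with image spanning $M_\chi(\mathbb C)$ over $\mathbb C$. Suppose that for infinitely many $m$ there is a phase $\theta_m$ such that*
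$$\theta_m\operatorname{tr}\big[T(X_1)\cdots T(X_m)\big]\ge0\quad\text{for all }X_1,\dots,X_m\in\mathcal C.$$
*Then $T(X)$ has a dominant eigenvalue for every interior point $X$ of $\mathcal C$.*

The proof is in Appendix B. Recall that a tensor is *normal* if its matrices span the full matrix algebra after some number $n$ of sites are blocked [9].

**Theorem 3.** *Let $A^{pq}$ be a normal tensor that generates a non-negative operator on all sufficiently long rings. Then $E^1=\sum_pA^{pp}$ has a dominant eigenvalue.*

*Proof.* Block $n$ sites. For hermitian $X$ on a block, let $T(X)=\sum_{p,q}X_{qp}A^{pq}$, and let $\mathcal C$ be the cone of non-negative $X$. Then
$$\operatorname{tr}[T(X_1)\cdots T(X_m)]=\operatorname{tr}[\rho\,(X_1\otimes\cdots\otimes X_m)]\ge0.$$
The identity is an interior point of $\mathcal C$. By Lemma 4, $T(\mathbb 1)=(E^1)^n$ has a dominant eigenvalue, and hence so does $E^1$. ∎

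This is Conjecture 1 of Ref. [1], with its hypothesis read as normality. That hypothesis is phrased there as uniqueness of the leading eigenvalue of $E^2=\sum A^{pq}\otimes A^{pq*}$, so subleading blocks must be discarded first. For example, the qubit tensor $A^{pq}=\operatorname{diag}(\delta_{p0}\delta_{q0},\delta_{pq}/2)$ has $E^2=\operatorname{diag}(1,\frac12,\frac12,\frac12)$ but $E^1=\mathbb 1$.

We can now justify the normalization of $\omega$ in $d=1$, following an argument of Ref. [1]. A periodic finite-depth circuit state is a normal matrix product state. The symmetry $J$ acts on its bond by an antiunitary $V_J$, and $V_J^2=\pm1$ is the restriction of $[\omega]$ to $J$ [6,9].

Lemma 4 applies to $\Psi$ as in the proof above. The operator $V_J$ commutes with $E^1$ up to a phase, so it preserves the dominant eigenline. An antiunitary operator on a line squares to $+1$, so the restriction is trivial.

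### F. Constraints from the average symmetry and the modular conjugation

**Proposition 2.** *Every class in $\mathcal P_2$ restricts trivially to $\tilde G\times J$.*

*Proof.* Use the tetrahedral configuration without rectangles, and with $b=a$. Then $\Psi_x$ is positive. For every circuit $\mathcal X$ of positive gates,
$$\Theta(x)\,Z\ge0,\qquad Z=\langle0|\,C^\dagger\,\mathcal X\,W(x)\,C\,|0\rangle.\tag{10}$$
If $\mathcal X$ is supported near the graph, the gates of $C$ cancel elsewhere, and $Z$ is a tensor network on the graph. We will choose $\mathcal X$ so that this network factorizes over the junctions as $n\to\infty$.

*Step 1: a nonvanishing transfer matrix.* Consider one straight wall with labels $(x_i,x_j)$. Along it, $W$ is periodic. Let $Y$ be a periodic circuit with the same layout as $W^\dagger$ and arbitrary linear gates. Then $M=C^\dagger YWC$ is a periodic finite-depth circuit on a strip.

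Divide the strip into long blocks. The circuit $M$ can then be written in two layers, the first straddling the block boundaries and the second acting within blocks. The first layer creates a bipartite state across each boundary. Take its Schmidt space, of dimension $\chi$, as the bond space. Contracting one block of $M|0\rangle$ with $\langle0|$ gives a $\chi\times\chi$ matrix $B$.

The number $\operatorname{tr}B^2$ is $\langle0|M|0\rangle$ for the strip closed into a ring of two blocks. It is a polynomial in the gates of $Y$, and it equals 1 when $Y=W^\dagger$. We can therefore fix invertible positive gates for which it is nonzero. Then $B$ is not nilpotent.

Decompose the bond space as $\mathcal B\oplus\ker B^\chi$, where $\mathcal B=\operatorname{im}B^\chi\neq0$. The matrix $B$ is invertible on $\mathcal B$.

*Step 2: a dominant eigenvalue.* The second layer of $M$ is now invertible. Contracting a block with an arbitrary bra therefore gives an arbitrary $\chi\times\chi$ matrix.

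Choose a disc that supports $COC^\dagger$ for every operator $O$ on one block, and apply a gate $X$ on this disc after $Y$. Repeat the disc periodically. Choose the spacing so that the operators $C^\dagger XC$ have disjoint supports, and so that each period begins and ends with at least $\chi$ untouched blocks.

The transfer matrix $T(X)$ of one period is linear in $X$. It has the form $B^\chi(\cdots)B^\chi$, so it lies in $\operatorname{End}\mathcal B$. Taking $X=COC^\dagger$ shows that every element of $\operatorname{End}\mathcal B$ occurs.

To check the hypothesis of Lemma 4, take the field equal to $x_i$ and $x_j$ on two complementary bands of a large torus, parallel to the given wall. Equation (10) also holds for this field, and its two walls contribute separate factors:
$$Z=\operatorname{tr}[T(X_1)\cdots T(X_m)]\;Z'.$$
The factor $Z'$ from the second wall can be made nonzero with fixed positive gates, by the polynomial argument of Step 1. The trace therefore has a fixed phase for all positive $X_1,\dots,X_m$. By Lemma 4, we can fix a positive gate $X$ for which $T(X)$ has a dominant eigenvalue.

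*Step 3: the junctions.* Apply Steps 1 and 2 to each edge $e$, and call the resulting transfer matrix $T_e$ and its dominant eigenvalue $\lambda_e$. Let $n$ run over common multiples of all the periods.

Treat a fixed neighborhood of junction $v$ as one more block, with three bonds. The circuits $Y$ end inside it, and its second-layer gate is again invertible. Put a gate $X_v$ on a disc around it, as in Step 2, and begin the periodic discs farther out. Then $Z$ is a contraction of six matrices $T_e^{m_e}$ with four junction tensors that do not depend on $n$.

As $X_v$ ranges over all linear gates, the junction tensor takes arbitrary values on the three spaces $\mathcal B$. We can therefore choose a positive $X_v$ for which its contraction $z_v$ with the three dominant eigenvectors is nonzero. It follows that
$$Z=\prod_e\lambda_e^{m_e}\prod_vz_v\,\big(1+o(1)\big)\qquad(n\to\infty).\tag{11}$$

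*Step 4: equivariance.* Use the same positive gates for all local labels in one orbit of $\tilde G\times J$. Multiplying the labels by $\tilde G$ changes no gate. Multiplying them by $J$ conjugates the gates of $W$, while $J$ fixes $|0\rangle$, the gates of $C$ and the positive gates. It therefore conjugates every tensor.

The action on labels is free, so we may choose bond bases and eigenvectors accordingly. Then $\lambda_e$ and $z_v$ are equivariant, and the phase of the leading term in Eq. (11) is a junction factor.

By Eqs. (5), (10) and (11), the restriction of $\omega$ to $\tilde G\times J$ is a limit of junction factors. By compactness it is a junction factor, and Lemma 2 makes it trivial. ∎

### G. Proof of Theorem 1

*Two dimensions.* By Proposition 1, $[\omega]=\mathcal D[\nu]+\pi^*[\eta]$. The cocycle $\mathcal D\nu$ equals 1 on $\tilde G\times J$. Proposition 2 then says that $[\eta]$ pulls back to zero on $\tilde G\times J$, so $\pi^*[\eta]\in\mathcal N$.

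The map $\mathcal G\to G$ factors through $\tilde G$, so $\mathcal N$ restricts to zero on $\mathcal G$.

Suppose the extension splits over a Sylow 2-subgroup $G_2$ of $G$. Then $[\eta]$ vanishes on $G_2\times J$, which has odd index. Since $[\eta]$ is also killed by 2, it is zero.

*One dimension.* Here $\mathcal H^+$ contains only ket sites, and $\Phi=Q\Psi_x$ does not depend on $\epsilon$. This lets us refine the choices in Step 4 of Proposition 1, making them all independently of $\epsilon$.

The ray of $\phi_v(c,c)$ is $J$-invariant. Take $\phi_v^0$ to be a $J$-invariant unit vector in it, and take $F_v'(b)=JF_v(b)J$. Equation (8) again defines an equivariant phase $f_v$.

Since $W_v^\dagger$ is a linear combination of positive gates, there is a positive gate $X_v$ near the junction with $z_v=\langle\psi_v|X_v|\phi_v^0\rangle\ne0$. This number is real, and we fix the sign of $\phi_v^0$ so that it is positive.

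The gate $F_v(a)^\dagger F_v'(a)^\dagger$ is conjugation by a unitary, so it is positive. For $b=a$ this gives
$$0\le\langle\Psi|\prod_vX_vF_v(a)^\dagger F_v'(a)^\dagger\,|\Psi_x\rangle=\Theta'(a,a,\epsilon)\prod_vz_v.$$
Thus $\Theta'$ is independent of $\epsilon$ and equals 1 when $a=b$. Both properties survive the operation in Lemma 2. Equation (9) then reads $\omega=\mathcal D\nu$.

*Realization in all dimensions.* Given $[\nu]\in\mathcal A_d$, put $\mathbb C[\tilde G]$ on each site and define
$$\rho_\nu\propto\sum_g|\theta_g\rangle\langle\theta_g|,\qquad|\theta_g\rangle=\sum_{a:\,\bar a=g}\ \prod_\Delta\nu(1,a_\Delta)^{\pm1}\,|a\rangle,$$
where $g$ runs over $G$-valued fields. This is a non-negative operator, of the decorated domain wall type used in Refs. [2,3].

Add an ancilla $\mathbb C[J]$ in its uniform state, and embed $\mathbb C[G_d]$ by $(a,b,\epsilon)\mapsto|a\rangle\langle b|\otimes|\epsilon\rangle$. The resulting vector is exactly $|\mathcal D\nu\rangle$. So Definition 1 holds with $R=1$. ∎

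### H. Nontrivial extensions: proof of Theorem 2

*Part 1.* Let $p_1,p_2:\mathcal G\to\tilde G$ be the two projections. The map $p_1$ sends the extension $K\to\mathcal G\xrightarrow{p_2}\tilde G$ to the extension $K\to\tilde G\to G$. It induces
$$p_1^*:\mathcal A_d\to H^{d+1}\big(C^\bullet(\mathcal G)/p_2^*C^\bullet(\tilde G)\big).$$
This map factors through $\mathcal D$, so it suffices to show that it is injective.

If $\sigma$ is a splitting, restriction along $a\mapsto(a,\sigma(\bar a))$ is a left inverse of $p_1^*$.

If $d=1$, compare the two spectral sequences in total degree two. The map is the identity on $E_2^{0,2}$. On $E_2^{1,1}$ it is inflation in degree one, which is injective. No differential ends on either term, so $p_1^*$ is injective.

*Part 2.* The subgroup $\tilde G\times J$ has index $|K|$ in $G_d$. Classes in $\operatorname{im}\mathcal D$ vanish on it, and so does twice any class. Both statements follow from the facts in Sec. II b.

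*Parts 3 and 4.* For even $d$, the group $H^{d+1}(\mathbb Z_{mn})\cong H^{d+2}(\mathbb Z_{mn},\mathbb Z)$ is cyclic of order $mn$. It is generated by $y^{d/2+1}$, where $y$ generates $H^2(\mathbb Z_{mn},\mathbb Z)$. The corresponding class for $G=\mathbb Z_n$ inflates to $my$. Also $H^{d+2}(G)=0$. Equation (2) therefore gives
$$\mathcal A_d=\mathbb Z_{mn}\big/\big(m^{d/2+1}\big).\tag{12}$$

For $d=2$ this is $\mathbb Z_{m\gcd(m,n)}$. Its image under $\mathcal D$ is cyclic and is killed by $m$. Restricting the image to the ket copy of $K$ gives all of $H^3(K)=\mathbb Z_m$. This proves part 4.

For $m=n=p$ and even $d\ge2$, Eq. (12) gives $\mathcal A_d=\mathbb Z_{p^2}$.

For odd $d\ge3$, take $\tilde G=\mathbb Z_{p^2}\times\mathbb Z_{p^2}$, with $K=\mathbb Z_p$ in the first factor. By the Künneth theorem, the slant product with a generator of the second factor maps $H^{d+1}(\tilde G)$ onto $H^d(\mathbb Z_{p^2})=\mathbb Z_{p^2}$. It commutes with inflation, so it kills the image of $H^{d+1}(G)$ by the even case. By Eq. (2), $\mathcal A_d$ again has an element of order $p^2$.

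For odd $p$, part 2 shows that $H^{d+1}(G_d)$ has no such element. This proves part 3. ∎

The kernel can also contain *intrinsic* phases, which are those that do not come from $H^{d+1}(\tilde G)$. Take $d=3$ and $\mathbb Z_p\subset\mathbb Z_{p^2}$ with $p$ odd. Let $\xi$ generate $H^1(G,\mathbb Z_p)$, and let $e$ be the extension cocycle, so that $e=\delta\alpha$ on $\tilde G$. Put
$$\nu=\exp\Big(\frac{2\pi i}{p}\,\alpha\cup\xi\cup e\Big).$$
Then $\delta\nu$ generates $H^5(G)$. Since $H^4(\tilde G)=0$, Eq. (2) shows that $\nu$ generates $\mathcal A_3=\mathbb Z_p$.

On $\mathcal G$, the exponent of $\mathcal D\nu$ is proportional to $(p_1^*\alpha-p_2^*\alpha)\cup\xi\cup e$. This is the product of a cocycle and a coboundary, so it is exact. Since $\mathcal G$ has index two and $p$ is odd, $\mathcal D[\nu]=0$. All the intrinsic phases of this example thus have trivial Choi states.

### I. Relation to earlier work

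*Classifications.* Equation (1) is due to Ma and Wang [2], and the group $\mathcal A_d$ to Ma, Zhang, Bi, Cheng and Wang [3]. The same cochain data describe intrinsically gapless phases [18]. References [2,3] define phases by channels. Theorem 2 does not contradict them; it shows that the Choi state can lose some of their invariants.

In one dimension, general extensions have been treated by symmetry topological field theory [12–14]. Our one-dimensional statement is a lattice proof of the expected answer. Wen et al. [15] caution that the purification approach has limitations in higher dimensions. Theorems 1 and 2 quantify such a limitation for SPT states.

*Tensor networks.* Xue, Lee and Bao [5] derive Eq. (1) in $d=1,2$ for strongly injective and strongly semi-injective tensor networks. By Theorem 3, their one-dimensional hypothesis follows from injectivity alone. Their two-dimensional states may have a nonzero correlation length, which Definition 1 does not allow. On the other hand, Theorem 1 needs no added spectral condition and covers extensions.

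*Methods.* The use of $\sqrt\rho$ in Lemma 3 goes back to Duivenvoorden et al. [7] and is central to Ref. [1]. A similar localization of the exact symmetry is derived in Ref. [3] from symmetric invertibility. Truncating wall operators is the method of Else and Nayak [8]. Partitions into four regions are used to extract topological data in Refs. [16]. Sign obstructions for non-negative wave functions were studied in Refs. [17].

## IV. Summary and outlook

We have obtained three results.

1. The average SPT group $\mathcal A_d$ does not classify MSPT phases in the doubled space for general extensions, in any $d\ge2$.
2. The image of the doubling map is realized in every dimension. In $d=1,2$ it is the full set of classes, apart from the group $\mathcal N$ in $d=2$.
3. Every normal matrix product density operator has a traced transfer matrix with a dominant eigenvalue.

The following questions remain open.

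1. *The remaining signs.* For extensions such as $\mathbb Z_2\subset\mathbb Z_4$ in $d=2$, we have not excluded classes that differ from the image by an element of $\mathcal N$. The one-dimensional argument does not apply, because the operators $F_v$ also act on bra sites at the crossings.
2. *Higher dimensions.* We have not proved the converse for $d\ge3$. The walls are then surfaces, and Lemma 4 is a one-dimensional statement.
3. *More general states.* Theorem 1 assumes periodic finite-depth circuits and a finite unitary $\tilde G$. Quasi-local evolutions, time reversal and fermions are not covered.

## Appendix A: Proof of Lemma 2

Put $q=d+1$. For a nonempty set $\Sigma$, let $\mathsf B_k(\Sigma)$ be the free abelian group on $\Sigma^{k+1}$, with the usual boundary. This complex is acyclic.

Let $\mathsf J_k(\Sigma)$ be the free abelian group on the tuples $((i_0,x_0),\dots,(i_k,x_k))$ with $0\le i_0<\dots<i_k\le q$ and $x_l\in\Sigma$. This is the chain complex of the join of $q+1$ copies of $\Sigma$, so its reduced homology vanishes below degree $q$. Forgetting the indices $i_l$ gives a chain map $\kappa:\mathsf J\to\mathsf B$.

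We construct a chain map $\tau:\mathsf B_k\to\mathsf J_k$ for $k\le q$, natural in $\Sigma$, by the method of acyclic models. Put $\tau(x)=(0,x)$. Suppose $\tau$ is defined in degree $k-1$. For $\Sigma=\{0,\dots,k\}$, the chain $\tau\partial(0,\dots,k)$ is a reduced cycle of degree less than $q$. Define $\tau(0,\dots,k)$ to be a chain that it bounds, and extend by naturality.

In degree $q$ this gives
$$\tau(x_0,\dots,x_q)=\sum_tn_t\,\big((0,x_{t(0)}),\dots,(q,x_{t(q)})\big).$$
The same induction in the acyclic complex $\mathsf B$ gives a natural homotopy from $\kappa\tau$ to the identity in degrees up to $q$.

Now take $\Sigma$ to be the group. Naturality makes all these maps equivariant. Junction factors are exactly the coboundaries of equivariant $(q-1)$-cochains on $\mathsf J$, so $\Theta'=\kappa^*\omega\cdot\delta f$. Therefore
$$\tau^*\Theta'=(\kappa\tau)^*\omega\cdot\delta(\tau^*f),$$
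which differs from $\omega$ by a coboundary. ∎

## Appendix B: Proof of Lemma 4

We use the Perron–Frobenius theorem for cones [10]. Let $\mathcal Z$ be a closed, pointed, convex cone with nonempty interior in a finite-dimensional real space. A linear map that sends $\mathcal Z\setminus\{0\}$ into the interior of $\mathcal Z$ has a dominant eigenvalue.

*Step 1: some interior point has a dominant eigenvalue.* A polynomial on $M_\chi(\mathbb C)$ that vanishes on the image of an open subset of $\mathcal R$ vanishes on the complex span of $T(\mathcal R)$, and hence identically. Apply this to the product of the discriminant and the determinant. We obtain an open ball in $\mathcal C$ on which $T(X)$ has distinct nonzero eigenvalues $\lambda_j(X)$, depending smoothly on $X$.

Choose $X_0$ in this ball to minimize the number $k$ of eigenvalues of maximal modulus. By minimality, the same $k$ eigenvalues have maximal modulus throughout a neighborhood of $X_0$. There we can write $\lambda_j=\lambda_1e^{i\varphi_j}$ for $j\le k$, with $\varphi_j$ real.

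Suppose $k\ge2$. With $\Pi_j$ the spectral projectors at $X_0$, first-order perturbation theory gives
$$i\,d\varphi_j(Y)=\operatorname{tr}\Big[\Big(\frac{\Pi_j}{\lambda_j}-\frac{\Pi_1}{\lambda_1}\Big)T(Y)\Big],\qquad j=2,\dots,k.$$
The matrices in parentheses are linearly independent, and $T(\mathcal R)$ spans $M_\chi(\mathbb C)$. So $(\varphi_2,\dots,\varphi_k)$ is a submersion at $X_0$.

We can therefore choose $X_m\to X_0$ such that $e^{im\varphi_j(X_m)}=e^{2\pi i(j-1)/k}$ for all large $m$. The leading eigenvalues then cancel in the trace:
$$\operatorname{tr}T(X_m)^m=o\big(|\lambda_1(X_m)|^m\big).$$

There is $\delta>0$ with $X_m\pm\delta Y\in\mathcal C$ for all unit vectors $Y$ and all large $m$. For the values of $m$ in the hypothesis, applying it with both signs gives
$$\delta\,\big|\operatorname{tr}[T(Y)\,T(X_m)^{m-1}]\big|\le\big|\operatorname{tr}T(X_m)^m\big|.$$
Since the matrices $T(Y)$ span, $\|T(X_m)^{m-1}\|=o(|\lambda_1(X_m)|^m)$. This contradicts the bound $\|T(X_m)^{m-1}\|\ge|\lambda_1(X_m)|^{m-1}$. Hence $k=1$.

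*Step 2: an invariant cone.* Rescale $T$ by a complex constant, adjusting the phases $\theta_m$, so that $T(X_0)^m\to r\ell$. Here $r$ is a column vector, $\ell$ is a row vector, and $\ell r=1$. The hypothesis then forces $\theta_m\to1$.

Let $P$ be any product of $j\geq0$ elements of $T(\mathcal C)$. Then
$$\ell Pr=\lim_m\theta_m\operatorname{tr}\big[P\,T(X_0)^{m-j}\big]\ge0.$$
Define
$$\mathcal Z=\{v\in\mathbb C^\chi:\ \ell Pv\ge0\text{ for all such }P\},\qquad\mathcal V=\mathcal Z-\mathcal Z.$$
The cone $\mathcal Z$ is closed, convex and invariant under $T(\mathcal C)$. It contains $T(\mathcal C)r$, which spans $\mathbb C^\chi$.

The functionals $\ell P$ span the dual space and are real on $\mathcal V$. Hence $\mathcal Z$ is pointed and $\mathcal V\cap i\mathcal V=0$. It follows that $\mathbb C^\chi=\mathcal V\oplus i\mathcal V$.

The space $T(\mathcal R)$ lies in $\operatorname{End}_{\mathbb R}\mathcal V$ and has real dimension at least $\chi^2$, so the two are equal. For nonzero $v\in\mathcal Z$, the map $X\mapsto T(X)v$ is therefore onto $\mathcal V$, and hence open. It sends interior points of $\mathcal C$ to interior points of $\mathcal Z$. The Perron–Frobenius theorem now applies to $T(X)$ for every interior $X$. ∎
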